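\documentclass{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[theorem]{Example}
\def \mR{\mathbb{R}^n}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf An elementary approach to sharp affine isoperimetric inequalities\\ for volume decomposition functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract}
A short proof is given of the sharp inequalities of Liu, Sun and Xiong for the volume decomposition functionals $X_2$ and $X_3$, together with their equality conditions. We write $X_k^n$ as an average over flags of subspaces and bound each term by its value for a parallelotope. One argument covers both functionals, and it applies to every $X_k$ in $\mathbb{R}^n$ with $k\ge2$ and $n\ge 2k-1$.
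\end{minipage}
\end{center}

\vskip 15pt
\section{\bf Introduction}
\vskip 10pt

Let $\mathcal{P}_o^n$ be the class of convex polytopes in $\mR$ having the origin $o$ as an interior point, and let $V_n$ denote volume. By a \emph{normal} of $P\in\mathcal{P}_o^n$ we always mean the unit outer normal $u$ of one of its facets. The pyramid with apex $o$ over that facet has volume $V_P(\{u\})$, called a \emph{cone-volume} of $P$. The cone-volumes add up to $V_n(P)$. Liu, Sun and Xiong \cite{lsx} expanded the $n$th power of this sum and sorted the terms by rank.

\begin{definition}\label{def}
For $P\in\mathcal{P}_o^n$ and $1\le k\le n$, the \emph{$k$th volume decomposition functional} is given by
\[X_k(P)^n=\sum_{\dim(\mathrm{span}\{v_1,\dots,v_n\})=k}V_P(\{v_1\})\cdots V_P(\{v_n\}),\]
where the sum runs over ordered $n$-tuples of normals of $P$, with repetitions allowed.
\end{definition}

The last of these, $X_n$, is the functional $U$ of Lutwak, Yang and Zhang \cite{LYZ}. They asked whether parallelotopes minimize $X_n/V_n$ among polytopes with centroid at the origin. After partial answers by He-Leng-Li \cite{HLL} and Xiong \cite{Xiong}, this was confirmed by Henk-Linke \cite{Henk}, as a consequence of their subspace concentration inequality for such polytopes (Lemma \ref{Henk} below). For the other functionals, Problem X of \cite{lsx} calls for upper bounds. Its sharp form is as follows.

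\vskip3pt
\noindent\textbf{Problem X.} For $1\le k\le n-1$, find the least upper bound of $X_k(P)/V_n(P)$ over all $P\in\mathcal{P}_o^n$ with centroid at the origin.
\vskip3pt

Liu, Sun and Xiong settled the case $n=3$ in \cite{lsx}. The cases $k=2$, $n\ge3$ and $k=3$, $n\ge5$ are the main results of their later paper \cite{matroid}. We prove these two results together, in the following form.

\begin{theorem}\label{main}
Suppose that $k\ge2$, $n\ge 2k-1$, and the centroid of $P\in\mathcal{P}_o^n$ is the origin. Then
\[\frac{X_k(P)}{V_n(P)}\le\sqrt[n]{\binom nk\sum_{i=1}^{k}(-1)^{k-i}\binom ki\Big(\frac in\Big)^n}.\]
Equality holds if and only if $P$ is a parallelotope.
\end{theorem}

For $k=2$, $n\ge3$ and for $k=3$, $n\ge5$, the radicand is
\[\binom n2\Big(\big(\frac2n\big)^n-\frac2{n^n}\Big)\qquad\text{and}\qquad\binom n3\Big(\big(\frac3n\big)^n-3\big(\frac2n\big)^n+\frac3{n^n}\Big),\]
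respectively, so these cases are exactly Theorems 1.1 and 1.2 of \cite{matroid}. To our knowledge, the cases $k\ge4$ are new.

The only earlier proof of those two theorems known to us is the original one. It computes $X_2^n$ and $X_3^n$ by recursion formulas. Their domain is then identified with the relative interior of a matroid polytope, by means of \cite{FS} and the solution of the even logarithmic Minkowski problem \cite{Jams}. The edge directions of this polytope are taken from \cite{GGMS}, and second variations along them are estimated, separately for $k=2$ and $k=3$.

In the present proof the polytope $P$ stays fixed, and neither matroid theory nor an existence theorem is used. An $n$-tuple of normals, read from left to right, generates a flag of subspaces. Grouping the tuples accordingly turns $X_k(P)^n$ into an average of positive terms. However many facets $P$ has, each term is bounded through the cone-volumes of just $k-1$ subspaces, and two monotonicity checks finish the estimate. We quote only the Henk-Linke inequality, on which \cite{matroid} also relies, and the classical majorization inequality.

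The remaining inequality of \cite{matroid}, Theorem 1.3 there, concerns $X_3$ in $\mathbb{R}^4$. It too has a short proof, which shows that its hypothesis on the centroid can be omitted.

\begin{theorem}\label{four}
Let $P\in\mathcal{P}_o^4$, and let $u_1,\dots,u_N$ be normals of $P$, one on each line spanned by a normal. If any four of $u_1,\dots,u_N$ are linearly independent, then
\[\frac{X_3(P)}{V_4(P)}\le\sqrt[4]{\frac{72}{125}}.\]
Equality holds if and only if $N=5$ and $V_P(\{\pm u_i\})=V_4(P)/5$ for all $i$.
\end{theorem}

Some of the ideas below come from earlier work. Summing over one normal at a time, with subspace concentration applied to the span reached so far, is the method of He-Leng-Li \cite{HLL} for $X_n$; see also \cite{Henk}. Our flag formula adds the waiting-time decomposition familiar from the coupon collector's problem. For a parallelotope it reduces to a classical formula for the Stirling numbers of the second kind. Theorem \ref{four} is proved by the standard two-variable argument for symmetric multi-affine polynomials, for which see Keilson \cite{Keilson} and \cite{KKR}. Among related recent papers, Baumbach-Henk \cite{BH} study further the link between cone-volumes and matroid polytopes, and Kova\v{c}evi\'c \cite{Kov} maximizes the probability that a random sample from a transitive matroid has rank at least $k$. Their results are not needed here.

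Section \ref{sec2} contains the two quoted inequalities and an estimate for symmetric polynomials. The flag formula is derived in Section \ref{sec3}. Theorems \ref{main} and \ref{four} are proved in Sections \ref{sec4} and \ref{sec5}, respectively.

\vskip 15pt
\section{\bf Preliminaries}\label{sec2}
\vskip 5pt

For $P\in\mathcal{P}_o^n$ and a set $\xi\subseteq\mR$, let $V_P(\xi)$ be the sum of $V_P(\{u\})$ over the normals $u$ lying in $\xi$. We call it the \emph{mass} of $\xi$. The centroid enters only through the next lemma.

\begin{lemma}\label{Henk}
\emph{(Henk-Linke, \cite[Theorem 1.1]{Henk})}
If the centroid of $P\in\mathcal{P}_o^n$ is the origin, then $V_P(\xi)\le\frac{\dim\xi}{n}V_n(P)$ for every linear subspace $\xi$ of $\mR$.
\end{lemma}

Let $y$ and $z$ be finite lists of nonnegative numbers, brought to the same length by appending zeros. One says that $z$ \emph{majorizes} $y$ if the two lists have the same sum and, for every $r$, the $r$ largest entries of $y$ add up to no more than the $r$ largest entries of $z$.

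\begin{lemma}\label{HLP}
\emph{(Hardy-Littlewood-P\'olya, \cite[Theorem 108]{HLP})}
If $z$ majorizes $y$, then $\sum\varphi(y_i)\le\sum\varphi(z_i)$ for every continuous convex function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$.
\end{lemma}

For a list $x=(x_1,\dots,x_r)$, let $h_d(x)=\sum_{|\alpha|=d}x^\alpha$ be the sum of all monomials of degree $d$ in its entries, with $h_0=1$. The list $x$ followed by a further entry $t$ is written $(x,t)$. Comparing coefficients in the generating function $\sum_d h_d(x)\lambda^d=\prod_i(1-x_i\lambda)^{-1}$ gives the usual identities
\begin{align}
h_d(x,t)&=h_d(x)+t\,h_{d-1}(x,t),\label{h1}\\
(s-t)\,h_d(x,t,s)&=h_{d+1}(x,s)-h_{d+1}(x,t),\label{h2}\\
\frac{\partial}{\partial x_j}h_d(x)&=h_{d-1}(x,x_j).\label{h3}
\end{align}

\begin{lemma}\label{ratio}
Let $d\ge1$. If the entries of $x$ lie in $(0,M]$ and their sum is less than $d^2+M$, then
\[h_d(x)<(d+M)\,h_{d-1}(x).\]
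\end{lemma}

\begin{proof}
For $|\beta|=d-1$ we have $\sum_i(\beta_i+1)x_i<(d-1)M+d^2+M=d(d+M)$. Hence
\[d\,h_d(x)=\sum_{|\alpha|=d}\sum_i\alpha_ix^\alpha=\sum_{|\beta|=d-1}x^\beta\sum_i(\beta_i+1)x_i<d(d+M)\,h_{d-1}(x).\qedhere\]
\end{proof}

\vskip 15pt
\section{\bf Flag formula}\label{sec3}
\vskip 5pt

In this section and the next, $P\in\mathcal{P}_o^n$ has its centroid at the origin. Since $X_k/V_n$ is invariant under dilations, we take $V_n(P)=n$. Lemma \ref{Henk} then says that the mass of a subspace is at most its dimension.

\begin{definition}
An \emph{extension} of a subspace $\xi$ is a subspace $\xi+\mathbb{R}u$, where $u\notin\xi$ is a normal of $P$. A \emph{$k$-flag} is a chain $\{o\}=\xi_0\subset\xi_1\subset\dots\subset\xi_k$ in which each $\xi_j$ is an extension of $\xi_{j-1}$. Its masses are denoted by $m_j=V_P(\xi_j)$. Thus $m_0=0$ and $m_{j-1}<m_j\le j$.
\end{definition}

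\begin{lemma}\label{ext}
As $\eta$ runs over the extensions of a subspace $\xi$, the increments $V_P(\eta)-V_P(\xi)$ add up to $n-V_P(\xi)$. Any $r$ of them add up to at most $\dim\xi+r-V_P(\xi)$.
\end{lemma}

\begin{proof}
A normal outside $\xi$ lies in exactly one extension, which gives the first assertion. For the second, apply Lemma \ref{Henk} to the span of the $r$ extensions, whose dimension is at most $\dim\xi+r$.
\end{proof}

\begin{lemma}\label{flag}
For $1\le k\le n$,
\[X_k(P)^n=\sum_{k\text{-flags}}h_{n-k}(m_1,\dots,m_k)\prod_{j=1}^k(m_j-m_{j-1}).\]
\end{lemma}

\begin{proof}
The distinct spans of the initial segments of an $n$-tuple of rank $k$ form a $k$-flag. A tuple produces a given flag if and only if it consists of $k$ consecutive blocks, the $j$th of which is one normal in $\xi_j\setminus\xi_{j-1}$ followed by some number $\alpha_j\ge0$ of normals in $\xi_j$. For fixed $\alpha$, these tuples contribute $\prod_j(m_j-m_{j-1})m_j^{\alpha_j}$ to the sum in Definition \ref{def}. Now sum over all $\alpha$ with $|\alpha|=n-k$.
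\end{proof}

\begin{example}\label{cube}
Let $P$ be a parallelotope. Its normals lie on $n$ independent lines, each of mass $1$. There are $n!/(n-k)!$ $k$-flags, and all have $m_j=j$. By Lemma \ref{flag}, $X_k(P)^n$ equals
\[C_{n,k}:=\frac{n!}{(n-k)!}\,h_{n-k}(1,2,\dots,k).\]
By Definition \ref{def}, $X_k(P)^n$ also counts the sequences of length $n$ that use exactly $k$ of the $n$ lines. Inclusion-exclusion therefore gives
\[C_{n,k}=\binom nk\sum_{i=1}^k(-1)^{k-i}\binom ki i^n.\]
\end{example}

\vskip 15pt
\section{\bf Proof of Theorem 1.1}\label{sec4}
\vskip 5pt

In view of Example \ref{cube}, it remains to show that $X_k(P)^n\le C_{n,k}$, and that equality forces $P$ to be a parallelotope.

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=n-k$, so that $d\ge k-1\ge1$. For a $(k-1)$-flag $F$, write
\[a=(m_1,\dots,m_{k-2}),\qquad b=m_{k-1},\]
where $a$ is empty if $k=2$. Let $y_1,y_2,\dots$ be the increments of the extensions of $\xi_{k-1}$, and set
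\[w(F)=\prod_{j=1}^{k-1}\frac{m_j-m_{j-1}}{n-m_{j-1}},\qquad S(F)=\sum_i y_i\,h_d(a,b,b+y_i),\qquad T(F)=S(F)\prod_{j=0}^{k-2}(n-m_j).\]
The weights $w(F)$ are positive. Summing over $\xi_{k-1},\dots,\xi_1$ in turn, we see from Lemma \ref{ext} that they add up to $1$. So Lemma \ref{flag} expresses $X_k(P)^n$ as an average,
\begin{equation}\label{avg}
X_k(P)^n=\sum_F w(F)\,T(F).
\end{equation}
We fix $F$ and show that $T(F)\le C_{n,k}$.

\textbf{Step 1.} \emph{Majorizing the increments.} The polynomial $H(t)=h_{d+1}(a,t)$ has nonnegative coefficients, so $H$ and $H'$ are convex on $[0,\infty)$. By Lemma \ref{ext}, the $y_i$ add up to $(k-b)+d$, and any $r$ of them add up to at most $(k-b)+(r-1)$. Since $k-b\ge1$, this means that they are majorized by the list $(k-b,1,\dots,1)$ with $d$ ones. By (\ref{h2}) and Lemma \ref{HLP},
\[S(F)=\sum_i\big(H(b+y_i)-H(b)\big)\le G(b),\qquad\text{where}\quad G(t)=H(k)+d\,H(t+1)-(d+1)H(t).\]

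\textbf{Step 2.} \emph{Raising $b$ to $k-1$.} Let $0<t<k-1$. By (\ref{h3}), we have $H'(t)=h_d(a,t,t)$ and $H''(t)=2h_{d-1}(a,t,t,t)\ge2h_{d-1}(a,t,t)$. Convexity of $H'$ gives $H'(t+1)\ge H'(t)+H''(t)$, and so
\[G'(t)\ge d\,H''(t)-H'(t)\ge2d\,h_{d-1}(a,t,t)-h_d(a,t,t)>0.\]
The last inequality is Lemma \ref{ratio} with $M=d$: the $k$ entries of $(a,t,t)$ lie in $(0,d]$, and their sum is less than $kd\le d^2+d$. Using (\ref{h2}) again, we obtain
\begin{equation}\label{step2}
S(F)\le G(k-1)=(d+1)\big(H(k)-H(k-1)\big)=(n-k+1)\,h_d(a,k-1,k),
\end{equation}
and the inequality is strict if $b<k-1$.

\textbf{Step 3.} \emph{Raising $a$ to $(1,\dots,k-2)$.} There is nothing to do here if $k=2$. Otherwise, let $x=(x_1,\dots,x_{k-2},k-1,k)$ with $0<x_i\le i$ for all $i$, and suppose that $x_j<j$ for some $j\le k-2$. By (\ref{h3}) and (\ref{h1}),
\[\frac{\partial}{\partial x_j}\big((n-x_j)h_d(x)\big)=n\,h_{d-1}(x,x_j)-h_d(x,x_j)>0.\]
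This time the inequality is Lemma \ref{ratio} with $M=k$: the sum of the entries of $(x,x_j)$ is less than
\[\frac{k(k+1)}2+k-2=(k-1)^2+k-\frac{(k-2)(k-3)}2\le d^2+k.\]
Hence $h_d(x)\prod_{j=1}^{k-2}(n-x_j)$ increases strictly as any $x_j$ is raised to $j$.

Combining this with (\ref{step2}), we have for every $k\ge2$
\begin{equation}\label{term}
T(F)\le n(n-1)\cdots(n-k+1)\,h_d(1,2,\dots,k)=C_{n,k},
\end{equation}
with strict inequality unless $m_j=j$ for all $j\le k-1$. By (\ref{avg}), $X_k(P)^n\le C_{n,k}$.

\textbf{Step 4.} \emph{Equality.} If $X_k(P)^n=C_{n,k}$, then equality holds in (\ref{term}) for every $F$, and in particular $m_1=1$. The normals span $\mR$, so each line spanned by a normal occurs as $\xi_1$ in some $(k-1)$-flag. All these lines thus have mass $1$, and there are exactly $n$ of them. Being bounded, $P$ is then the intersection of $n$ slabs with independent normals, that is, a parallelotope.
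\end{proof}

\noindent\textbf{Remark.} Steps 1 and 2 are needed only for $(n,k)=(3,2)$ and $(5,3)$. In all other cases of Theorem \ref{main},
\begin{equation}\label{range}
d^2\ge\frac{k(k+1)}2-1.
\end{equation}
One may then start from the trivial bound $S(F)\le(n-b)h_d(a,b,k)$ and apply the computation of Step 3 to $x=(x_1,\dots,x_{k-1},k)$ and all $j\le k-1$, because the entries of $(x,x_j)$ add up to less than $\frac{k(k+1)}2+k-1\le d^2+k$. This proves the conclusion of Theorem \ref{main} whenever $2\le k<n$ and (\ref{range}) holds, which for large $k$ is a wider range than $n\ge2k-1$. Some restriction is necessary, as observed in \cite{matroid}: in $\mathbb{R}^4$ the ratio $X_3^4/V_4^4$ is $9/16$ for a parallelotope and $72/125$ for a simplex with centroid at the origin.

\vskip 15pt
\section{\bf Proof of Theorem 1.2}\label{sec5}
\vskip 5pt

Let $P$ be as in Theorem \ref{four}, and put $p_i=V_P(\{\pm u_i\})/V_4(P)$. Write $\sigma_j$ for the $j$th elementary symmetric polynomial, so that $\sigma_1(p)=1$. By hypothesis, a $4$-tuple of normals has rank $3$ exactly when it uses three distinct lines, one of them twice. Therefore
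\begin{equation}\label{x3}
\frac{X_3(P)^4}{V_4(P)^4}=12\sum_{i<j<l}p_ip_jp_l(p_i+p_j+p_l)=12\big(\sigma_1(p)\sigma_3(p)-4\sigma_4(p)\big)=f(p),
\end{equation}
where $f=12(\sigma_3-4\sigma_4)$. The advantage of $f$ is that it is affine in each variable.

\begin{lemma}\label{simplex}
Let $N\ge5$. On the simplex $\{p\in[0,1]^N:\sigma_1(p)=1\}$ we have $f\le72/125$, with equality if and only if five coordinates of $p$ are equal to $1/5$.
\end{lemma}

\begin{proof}
Call $p$ \emph{uniform} if its nonzero coordinates are all equal. If there are $r$ of them, then $f(p)=6(r-1)(r-2)/r^3$. This takes the values $0,0,\frac49,\frac9{16},\frac{72}{125}$ for $r=1,\dots,5$. It decreases for $r\ge5$, since its derivative is $-6(r^2-6r+6)/r^4$. So it suffices to show that every maximizer of $f$ is uniform.

If not, choose a nonuniform maximizer $p=(p_1,p_2,q)$ with the fewest nonzero coordinates, labelled so that $0<p_1<p_2$. When $q$ and $p_1+p_2$ are held fixed,
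\[f=A+B\,p_1p_2,\qquad B=12\big(\sigma_1(q)-4\sigma_2(q)\big),\]
with $A$ constant. The product $p_1p_2$ can be both increased and decreased, so $B=0$. Then $(p_1+p_2,0,q)$ is a maximizer with fewer nonzero coordinates. It is therefore uniform, necessarily with $r=5$. Thus the nonzero entries of $q$ are four copies of $1/5$, and $B=12(\frac45-\frac{24}{25})\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Apply Lemma \ref{simplex} to (\ref{x3}), after appending a zero to $p$ if $N=4$. Since $p_1,\dots,p_N$ are positive, equality holds exactly when $N=5$ and every $p_i$ is $1/5$.
\end{proof}

\vskip 25pt
\end{document}
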